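\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\WW}{\mathfrak W}
\newcommand{\hh}{\mathbf h}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\title{Whittaker--Shintani functions for Fourier--Jacobi models on ramified and non-quasi-split unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove multiplicity one and an explicit formula for the Whittaker--Shintani functions of Fourier--Jacobi type on the unitary groups of an arbitrary quadratic extension of non-Archimedean local fields of characteristic different from $2$. The extension may be wildly ramified, the groups need not be quasi-split, and every special maximal compact subgroup is allowed. We deduce the value of the local Ichino--Ikeda integral.
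\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Fourier--Jacobi periods at bad places}

The Gan--Gross--Prasad conjecture \cite{GGP} relates Fourier--Jacobi periods on unitary groups to central values of $L$-functions. Xue's refinement \cite{Xue} expresses the square of the period through local integrals of matrix coefficients. Both are the subject of the work of Boisseau, Lu and Xue \cite{BLX}. The local input at almost all places is due to Boisseau \cite{Boi}, who proved that the unramified Whittaker--Shintani functions are unique, computed them, and evaluated the local integrals.

At a non-split place, \cite{Boi} assumes that $E/F$ is an unramified extension of $p$-adic fields with $p$ odd, that the maximal compact subgroups are hyperspecial, and that the characters defining the Weil representation are unramified. These conditions fail at some prime for every imaginary quadratic field, even for forms of level one. The purpose of this article is to remove them.

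\subsection{Formulae for Whittaker--Shintani functions}

Let $E/F$ be a quadratic extension of non-Archimedean local fields of characteristic different from $2$. The residue characteristic is arbitrary. Let $q$ be the cardinality of the residue field of $E$, and put
\[
s=q^{-1/2},\qquad t=q^{-1}.
\]
Let $W\subset V$ be non-degenerate skew-Hermitian spaces with $W^\perp$ split. They have the same anisotropic kernel $V_0$, and we write $m$ and $n=m+r$ for their \emph{Witt indices}. Let $G=\mathrm U(V)$, and let $J=\mathrm U(W)\ltimes N$ be the Jacobi group, where $N$ is the Heisenberg group of $W$. The Fourier--Jacobi subgroup $H\subset G$ maps to $J$ and carries a character $\psi_H$. Precise definitions are given in \S\ref{sec:WS}.

Let $K\subset G$ be any special maximal compact subgroup, placed in standard position. It determines a compact open subgroup $K_J\subset J$ and a filtration $(D_k)_{k\in\zz}$ of the Heisenberg group $D$ of $V_0$. Put
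\[
q_+=[D_0:D_1],\qquad q_-=[D_{-1}:D_0],\qquad a=(q_+q_-)^{-1/2},\qquad b=-(q_-/q_+)^{1/2}.
\]
Let $\rho$ be any irreducible smooth representation of $\mathrm U(V_0)\ltimes D$ which is non-trivial on the center of $D$ and has a non-zero $\mathrm U(V_0)$-fixed vector. Let $-\eps$ be the least $k$ such that $D_k$ fixes this vector. After a conjugation we may assume that $\eps\in\{0,1\}$.

For $x\in(\cc^\times)^n$ and $y\in(\cc^\times)^m$ we have the unramified principal series $I(x)$ of $G$, and the principal series $I_J(y)$ of $J$ induced from $y\boxtimes\rho$. Each has a line of spherical vectors. The space $\mathrm{WS}_{x,y}$ of \emph{Whittaker--Shintani functions} consists of the functions
\[
\mathcal W:G/K\times J/K_J\to\cc,\qquad \mathcal W(hg,hj)=\psi_H(h)\mathcal W(g,j)\quad(h\in H),
\]
on which $\mathcal H(G,K)\otimes\mathcal H(J,K_J)$ acts, by right translation, as it does on $I(x)^K\otimes I_J(y)^{K_J}$. The next two theorems are proved in \S\ref{subsec:proofs}.

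\begin{theorem}\label{thm:one}
For all $(x,y)$, the map $\mathcal W\mapsto\mathcal W(1,1)$ is an isomorphism $\mathrm{WS}_{x,y}\to\cc$.
\end{theorem}

Let $\WW_k$ be the group of permutations and inversions of $k$ variables, and let $\WW=\WW_n\times\WW_m$. Set
\[
Q_k=\prod_{i=1}^k\frac{(1-t^i)(1-abt^{i-1})}{1-t},\qquad
\mathbf d(x)^{-1}=\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big)\Big(1-\frac1{x_ix_j}\Big)\prod_i(1-x_i^{-2}),
\]
and $C(x,y)=\mathbf b(x,y)\mathbf d(x)\mathbf d(y)$, where, with $1\le i\le n$ and $1\le j\le m$,
\begin{multline*}
\mathbf b(x,y)=\prod_{i,j}\Big(1-\frac s{x_iy_j}\Big)\prod_{i<r+j}\Big(1-\frac{sy_j}{x_i}\Big)\prod_{i>r+j}\Big(1-\frac{sx_i}{y_j}\Big)\prod_j\Big(1-\frac a{sy_j}\Big)\\
\times\begin{cases}\prod_i(1-b/x_i)&\text{if }\eps=0,\\ \prod_j(1-b/(sy_j))&\text{if }\eps=1.\end{cases}
\end{multline*}
We call $\lambda\in\zz^n$ dominant if $\lambda_1\ge\dots\ge\lambda_n\ge0$. The modular characters $\delta,\delta_J$ and the compact subgroup $N_\eps\subset N$ are defined in \eqref{eq:delta} and \eqref{eq:Neps}. For $\eps=0$ this subgroup is $N\cap K_J$. We give it volume one.

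\begin{theorem}\label{thm:formula}
Let $\mathcal W\in\mathrm{WS}_{x,y}$, and let $\lambda\in\zz^n$ and $\mu\in\zz^m$ be dominant. Let $z(\mu)$ be the number of $j$ with $\mu_j=0$. Then
\[
\int_{N_\eps}\mathcal W(\varpi^\lambda,u\varpi^{-\mu})\,du
=\mathcal W(1,1)\,\frac{q^{-\eps z(\mu)}}{Q_m}\,\delta^{1/2}(\varpi^\lambda)\,\delta_J^{1/2}(\varpi^\mu)\sum_{w\in\WW}w\big(C(x,y)\,x^\lambda y^\mu\big).
\]
The sum is a Laurent polynomial, and the identity holds for all $(x,y)$.
\end{theorem}

Thus the ramification of $E/F$, the space $V_0$ and the conductor of $\rho$ enter only through $(q_+,q_-,\eps)$. The proof gives more: \eqref{eq:main} evaluates the Fourier--Jacobi functionals on all Iwahori-fixed vectors.

In the inert case of \cite{Boi} we have $\eps=0$, and $(q_+,q_-)$ is $(q_F,q_F)$ or $(q_F^3,q_F)$, where $q_F^2=q$. Inverting $x$ and $y$ then gives the formula of \cite[\S1.2]{Boi}. If $E/F$ is ramified, $V_0=0$ and $K$ is special, then $(q_+,q_-,\eps)=(q,1,1)$, whatever the discriminant. In this case the factors $1-y_j^{-2}$ cancel in $C$.

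Formulae of this kind go back to Casselman and Shalika \cite{Cas,CS}. They were obtained for orthogonal groups in \cite{KMS} and for symplectic groups in \cite{Shen}. For $\mathrm U(2,1)$, ramified primes are covered by Shintani's theory of primitive theta functions (see Murase and Sugano \cite{MS}), and our ``new'' vectors are a version of his primitive ones. The doubling integral at ramified places is studied in \cite{LL,Chi}.

The proof in \cite{Boi} uses the line of spherical vectors in the Weil representation, which need not exist here. We show instead that an affine Hecke algebra acts on new vectors of $J$, with one parameter divided by $q$ (Proposition~\ref{prop:hecke}). This is an analogue of the results of Gan--Savin \cite{GS} and Takeda--Wood \cite{TW} on metaplectic groups. We keep from \cite{Cas,Boi} the use of Iwahori-fixed vectors, but replace the integral representation and its $\gamma$-factors by linear relations in a ring of Laurent polynomials. For other descriptions of unique models by Hecke modules, see \cite{BBF,ChS}.

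We do not treat characteristic $2$, nor the split algebra $E=F\times F$, for which we add nothing to \cite{Boi}.

\subsection{Ichino--Ikeda integrals}

Assume that $F$ has characteristic zero and that $|x_i|=|y_j|=1$. Give $H\cap K$ volume one. For $\Phi\in I(x)\otimes I_J(y)$ put
\[
\mathcal P_H(\Phi)=\int_H(h\Phi,\Phi)\,\psi_H(h)^{-1}dh,
\]
regularized by continuity on tempered functions as in \cite[\S6.2]{Boi}. A factor containing $\pm$ stands for the product over all choices of signs. The next result is proved in \S\ref{sec:II}.

\begin{theorem}\label{thm:II}
If $\Phi^\circ$ is a spherical vector of norm one, then
\begin{multline*}
\mathcal P_H(\Phi^\circ)=\frac{(1-t)^m}{Q_n}\cdot
\frac{\prod_{i<i'}(1-tx_i^{\pm1}x_{i'}^{\pm1})\prod_{j<j'}(1-ty_j^{\pm1}y_{j'}^{\pm1})\prod_i(1-ax_i^{\pm1})}{\prod_{i,j}(1-sx_i^{\pm1}y_j^{\pm1})}\\
\times\begin{cases}\prod_j(1-bsy_j^{\pm1})&\text{if }\eps=0,\\ \prod_i(1-bx_i^{\pm1})&\text{if }\eps=1.\end{cases}
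\end{multline*}
\end{theorem}

For unramified data this is due to Xue \cite{Xue} when $r=0$, and to Boisseau \cite{Boi} in general. Our proof does not use these cases.

\subsection{Organization of the paper}

Section~\ref{sec:WS} introduces the groups and representations, and \S\ref{sec:iwahori} constructs the Hecke action. In \S\ref{sec:asymp} we show that a Fourier--Jacobi functional is determined by its values on Iwahori-fixed vectors, and we find relations among these values. We solve the relations in \S\ref{sec:formula}. Section~\ref{sec:II} treats tempered periods.

\section{Whittaker--Shintani functions}\label{sec:WS}

\subsection{General notations}

\subsubsection{}
The symbols $\oo,\pp,\varpi,\val$ refer to $E$. For a compact group $\Gamma$, we write $e_\Gamma$ for averaging over $\Gamma$.

We allow ourselves to multiply the form of $V$ by any element of $E^\times$. The resulting form $(\cdot,\cdot)$ is linear in the first variable and satisfies $(\xi',\xi)=\eta\overline{(\xi,\xi')}$ for some $\eta$ of norm one. Write $V=V_0\oplus\bigoplus_{i=1}^n(Ev_i\oplus Ev_i^*)$, an orthogonal sum with $v_i,v_i^*$ isotropic and $(v_i,v_i^*)=1$. We arrange that $W$ is the sum of $V_0$ and the planes with $i>r$.

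Put $G_W=\mathrm U(W)$ and $G_0=\mathrm U(V_0)$. Let $T=(E^\times)^n$ be the diagonal torus, $M=T\times G_0$ and $M^0=(\oo^\times)^n\times G_0$. Let $B=MU$ be the stabilizer of the flag defined by $v_1,\dots,v_n$, and $\bar B=M\bar U$ its opposite. A subscript $W$ denotes intersection with $G_W$. Let $\varpi_i\in T$ multiply $v_i$ by $\varpi$ and $v_i^*$ by $\bar\varpi^{-1}$. For $\lambda\in\zz^n$ and $\mu\in\zz^m$ put $\varpi^\lambda=\prod\varpi_i^{\lambda_i}$ and $\varpi^\mu=\prod\varpi_{r+j}^{\mu_j}$. We call $\lambda$ \emph{deep} if $\lambda_n$ and all the $\lambda_i-\lambda_{i+1}$ are large enough, and similarly for $\mu$.

\subsubsection{}
If $r=0$, adjoin an auxiliary hyperbolic plane with basis $v_0,v_0^*$. For $\xi\in W$ and $z\in E$ with $z+\eta\bar z+(\xi,\xi)=0$, let $\hh(\xi,z)$ be the isometry of $Ev_r\oplus W\oplus Ev_r^*$ given by
\[
v_r\mapsto v_r,\qquad \xi'\mapsto\xi'-(\xi',\xi)v_r\quad(\xi'\in W),\qquad v_r^*\mapsto v_r^*+\xi+zv_r.
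\]
These elements form the Heisenberg group $N$, with law $\hh(\xi,z)\hh(\xi',z')=\hh(\xi+\xi',z+z'-(\xi',\xi))$ and center $Z=\{\hh(0,z)\}$. Let $Y$ and $Y^*$ be the spans of the $v_i$ and of the $v_i^*$ with $i>r$. We embed them in $N$ by $\hh(\xi)=\hh(\xi,0)$. Put
\[
D=\{\hh(\xi,z)\mid\xi\in V_0\},\qquad D_k=\{\hh(\xi,z)\in D\mid\val z\ge k\}.
\]
Set $J=G_W\ltimes N$, $J_0=G_0\ltimes D$, $U_J=U_WY$ and $\bar U_J=\bar U_WY^*$. Set $B_J=T_WJ_0U_J$ and $\bar B_J=T_WJ_0\bar U_J$. The modular characters of $B$ and $B_J$ are given by
\begin{equation}\label{eq:delta}
\delta^{1/2}(\varpi_i)=at^{n-i},\qquad \delta_J^{1/2}(\varpi_i)=sat^{n-i}\quad(i>r).
\end{equation}

Let $H=G_WU$. If $r=0$, then $H=G\subset J$ and we put $\psi_H=1$. If $r\ge1$, then $H=J\ltimes U'$, where $U'$ is the unipotent radical of the stabilizer of the flag defined by $v_1,\dots,v_{r-1}$. In this case $H\to J$ is the projection, $\psi_H$ is trivial on $J$, and $\psi_H(u)=\psi_E(\sum_{i<r}(uv_{i+1},v_i^*))$ on $U'$, for a character $\psi_E$ of $E$ of conductor $\oo$.

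The two root subgroups attached to the $i$-th plane are isomorphic to $D$. For $d=\hh(\xi,z)\in D$, the corresponding elements $u_i(d)\in U$ and $\bar u_i(d)\in\bar U$ satisfy $u_i(d)v_i^*=v_i^*+\xi+zv_i$ and $\bar u_i(d)v_i=v_i+\xi+\bar\eta zv_i^*$. For $\beta\in E^\times$ put $\beta\cdot\hh(\xi,z)=\hh(\beta\xi,\beta\bar\beta z)$. This automorphism of $N$ sends $D_k$ onto $D_{k+2\val\beta}$. If $i>r$ and $\zeta\in Y$ has $v_i$-coordinate $\beta\neq0$, the group law gives
\begin{equation}\label{eq:comm}
\bar u_i(d)\,\hh(\zeta)\,\bar u_i(d)^{-1}=\hh(\zeta)\,(\beta\cdot d)\,\hh(\beta\bar\eta zv_i^*).
\end{equation}

\subsubsection{}\label{subsubsec:BT}
We recall some Bruhat--Tits theory, valid in every residue characteristic (\cite[\S10.1]{BT}, \cite{Tits}). The $D_k$ are compact open subgroups of $D$. Together with the valuation of $E$ they define a valuation of the root datum, which identifies the apartment with $\mathbb R^n$.

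Let $K$ be the stabilizer of $0$. Rescaling the form by $\varpi^{\pm1}$ moves the origin to $\pm(\frac12,\dots,\frac12)$, so every special maximal compact subgroup arises in this way up to conjugacy. We allow $q_+=1$, in which case the origin is not special.

Let $I$ be the fixer of $\{\frac12>p_1>\dots>p_n>0\}$. Then $I=(I\cap\bar U)M^0(I\cap U)$. The group $I\cap U=K\cap U$ is generated by the $u_i(D_0)$ and the $\oo$-points of the other positive root groups. The group $I\cap\bar U$ is generated by the $\bar u_i(D_1)$ and the $\pp$-points of the other negative root groups. We have $G=BK$ and $K=\bigsqcup_{w\in\WW_n}IwI$.

The Coxeter group $\zz^n\rtimes\WW_n$ is generated by the transpositions $(i,i+1)$, the reflection $\sigma_+$ in $p_n=0$ and the reflection $\sigma_-$ in $p_1=\frac12$. We represent its elements by monomial matrices acting trivially on $V_0$. The index $q_w=[IwI:I]$ equals $q$, $q_+$ and $q_-$ on these three kinds of generators. The operators $T_w=q_we_Iwe_I$ satisfy the braid relations and $(T_\sigma+1)(T_\sigma-q_\sigma)=0$. We use the same notation for $G_W$.

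For $\eps\in\{0,1\}$ put
\begin{equation}\label{eq:Neps}
N_\eps=Y(\pp^{-\eps})\,D_{-\eps}\,Y^*(\oo).
\end{equation}
The groups $N_\eps$ and $N_\eps D_{-\eps-1}$ are the fixers in $N$ of the points $\frac12(\eps,\eps,\dots,\eps)$ and $\frac12(\eps+1,\eps,\dots,\eps)$ in the apartment of $\mathrm U(Ev_r\oplus W\oplus Ev_r^*)$. Both are therefore normalized by the stabilizer of $\frac12(\eps,\dots,\eps)$ in $G_W$, which contains $I_W$. We set
\[
K_J=K_W\ltimes N_0,\qquad I_J=I_W\ltimes N_\eps.
\]

\subsection{Representations}

\begin{lem}\label{lem:gelfand}
The algebra of compactly supported $G_0$-bi-invariant measures on $J_0$ is commutative.
\end{lem}

\begin{proof}
This is the algebra of $G_0$-invariant measures on $D$. By Witt's theorem and the anisotropy of $V_0$, the $G_0$-orbit of $\hh(\xi,z)$ is determined by $z$. Let $\xi\mapsto\xi^c$ conjugate the coordinates in an orthogonal basis of $V_0$. Then $\hh(\xi,z)\mapsto\hh(\xi^c,z)$ is an anti-automorphism of $D$ which normalizes the action of $G_0$ and preserves each orbit.
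\end{proof}

Fix $\rho$ as in the introduction, and let $\psi\ne1$ be its character on $Z$. By the lemma, $\rho^{G_0}$ is a line $\cc\rho^\circ$. The automorphism $u\mapsto\beta\cdot u$ of $N$ extends to $J$, and for $r\ge1$ it is induced by an element of $T$ preserving $\psi_H$. It changes $\eps$ by $\pm2\val\beta$. So there is no loss in assuming
\begin{equation}\label{eq:level}
\rho^{G_0D_{-\eps}}=\cc\rho^\circ,\qquad \rho^{G_0D_{-\eps-1}}=0,\qquad\eps\in\{0,1\}.
\end{equation}
Let $I(x)$ be the normalized induction from $B$ of the character $\varpi^\lambda\mapsto x^\lambda$ of $M/M^0$. Let $I_J(y)$ be the normalized induction from $B_J$ of the representation $y\boxtimes\rho$ of $T_W\times J_0$.

Choose a character $\chi$ of $E^\times$ extending the quadratic character of $F^\times$ attached to $E$. Let $\omega$ and $\omega_0$ be the Heisenberg--Weil representations of $J$ and $J_0$ attached to $(\psi,\chi)$, see \cite{GKT}. The functor $\pi_W\mapsto\pi_W\otimes\omega$ is an equivalence from smooth representations of $G_W$ to smooth representations of $J$ on which $Z$ acts by $\psi$. Write $\rho=\theta\otimes\omega_0$. In the mixed model \cite[\S7.4]{GI} one sees that $I_J(y)$ corresponds to the principal series of $G_W$ induced from $\chi^{-1}y\boxtimes\theta$, and that
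\[
(\pi_W\otimes\omega)_{\bar U_J}=(\pi_W)_{\bar U_W}\otimes(\chi|\cdot|^{-1/2}\boxtimes\omega_0).
\]
Let $\mathcal C$ be the category of representations of $J$ corresponding to the Bernstein block \cite{Ber} of these principal series. For $\tau\in\mathcal C$, the Jacquet module $\tau_{\bar U_J}$ is $\rho$-isotypic, is fixed by $(\oo^\times)^m$, and vanishes only if $\tau=0$.

For smooth representations $\pi$ of $G$ and $\tau\in\mathcal C$, put
\[
\bar\pi=(\pi_U)^{M^0},\qquad\bar\tau=(\tau_{\bar U_J})^{G_0}.
\]
We write $\bar\varphi$ and $\bar\phi$ for images in the Jacquet modules. The rings $R_V=\cc[x_i^{\pm1}]$ and $R_J=\cc[y_j^{\pm1}]$ act on $\bar\pi$ and $\bar\tau$ by
\begin{equation}\label{eq:action}
x^\lambda=\delta^{-1/2}(\varpi^\lambda)\varpi^\lambda,\qquad y^\mu=\delta_J^{-1/2}(\varpi^\mu)\varpi^{-\mu}.
\end{equation}
Put $R=R_V\otimes R_J$. Since $\chi$ is trivial on norms, $\WW_m$ fixes $\chi^{-1}\boxtimes\theta$. So the Bernstein center of $\mathcal C$ is $R_J^{\WW_m}$, and it acts on $\bar\tau$ through \eqref{eq:action}. Likewise $R_V^{\WW_n}$ acts on any $\pi$ generated by $\pi^K$. For $y$ in general position, $I_J(y)$ is irreducible and depends only on $\WW_my$. Below, ``generated'' refers to the joint action of the group and of this center.

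\begin{lem}\label{lem:support}
Let $\tau\in\mathcal C$ and $\phi^\circ\in\tau^{K_J}$.
\begin{enumerate}
\item For $\zeta\in Y\smallsetminus Y(\oo)$, the image of $\hh(\zeta)\phi^\circ$ in $\tau_{\bar U_J}$ is zero. If $\phi^\circ$ generates $\tau$, then $\bar\tau=R_J\bar\phi^\circ$.
\item We have $e_{D_{-\eps-1}}\tau^{I_J}=0$.
\item The space $I_J(y)^{K_J}$ is a line.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a non-integral coordinate of $\zeta$. Apply \eqref{eq:comm} to $-\zeta$ and $d\in D_0$, and take inverses. This shows that the image of $\hh(\zeta)\phi^\circ$ is fixed by $D_{-2}$. It is also fixed by $G_0$, so it vanishes by \eqref{eq:level}. The second claim follows from $J=\bar B_JYK_J$ and $\dim\rho^{G_0}=1$.

(2) A vector $\phi\in e_{D_{-\eps-1}}\tau^{I_J}$ is fixed by the group $I_JD_{-\eps-1}$. We have $J=\bigcup_{w\in\WW_m}\bar B_JYwI_W$. So the Jacquet module of the representation generated by $\phi$ is generated by the images of the $\hh(\zeta)w\phi$ with $\zeta\in Y$. These are fixed by $G_0D_{-\eps-1}$, hence zero. Thus $\phi=0$.

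(3) We have $J=B_JY^*K_J$. The argument of (1), with $U$ and $\bar U$ exchanged, shows that a $K_J$-fixed function is supported on $B_JK_J$. It is determined by its value at $1$, which may be any element of $\cc\rho^\circ$.
\end{proof}

\subsection{Fourier--Jacobi functionals}\label{subsec:functionals}

Let $\MM=\MM(\pi,\tau)$ be the largest quotient of $\pi\otimes\tau$ on which $H$ acts by $\psi_H$. We write $[\varphi,\phi]$ for the class of $\varphi\otimes\phi$. Linear forms on $\MM$ are the Fourier--Jacobi functionals.

Let $\tau_y$ be the largest quotient of $C_c^\infty(J/K_J)$ in which the image $\phi^\circ$ of $1_{K_J}$ has the Hecke eigenvalues of $I_J(y)^{K_J}$. Then $Z$ acts by $\psi$, and $\tau_y^{K_J}=\cc\phi^\circ$ generates $\tau_y$. So $\tau_y$ is indecomposable, and it has a non-zero map to $I_J(y)$. Hence $\tau_y\in\mathcal C$, and the center acts on it by evaluation at $y$. Define $(\pi_x,\varphi^\circ)$ in the same way. The formula $\mathcal W(g,j)=\mathcal L[g\varphi^\circ,j\phi^\circ]$ identifies $\mathrm{WS}_{x,y}$ with the dual of $\MM(\pi_x,\tau_y)$.

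\section{Iwahori-fixed vectors}\label{sec:iwahori}

\subsection{A Hecke algebra for the Jacobi group}

Let $\sigma_*$ be the simple reflection $\sigma_-$ of $G_W$ if $\eps=0$, and $\sigma_+$ if $\eps=1$. All other simple reflections normalize $N_\eps$. Put $q'_{\sigma_*}=q_{\sigma_*}/q$, and $q'_\sigma=q_\sigma$ for $\sigma\ne\sigma_*$. Define $q'_w,q'_\pm,a',b',Q'_m$ from these parameters, so that
\[
a'=a/s,\qquad b'=bs^{1-2\eps}.
\]
For $w\in\zz^m\rtimes\WW_m$ put $T'_w=q_we_{I_J}we_{I_J}$. For any smooth representation $\tau$ of $J$, the space of \emph{new} vectors is
\[
\tau^{\rm new}=\{\phi\in\tau^{I_J}\mid e_{D_{-\eps-1}}\phi=0\}.
\]

\begin{prop}\label{prop:hecke}
The $T'_w$ make $\tau^{\rm new}$ a module over the affine Hecke algebra with parameters $q'_\sigma$. Moreover, let $[\cdot,\cdot]$ be a $G_W$-invariant bilinear map on $\pi\times\tau$, where $\pi$ is a smooth representation of $G_W$. For $\varphi\in\pi^{I_W}$, $\phi\in\tau^{\rm new}$ and a simple reflection $\sigma$, we have
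\begin{align}
[(T_\sigma+1)\varphi,(T'_\sigma-q'_\sigma)\phi]&=0,\label{eq:R1}\\
[(T_\sigma-q_\sigma)\varphi,(T'_\sigma+1)\phi]&=0\qquad\text{if }\sigma\ne\sigma_*.\label{eq:R2}
\end{align}
\end{prop}

\begin{proof}
Write $e=e_{I_J}$. The idempotent $e_{D_{-\eps-1}}$ commutes with $e$ and with $w$, so $T'_w$ preserves $\tau^{\rm new}$.

Suppose that $w$ moves $\frac12(\eps,\dots,\eps)$ by $\nu\in\zz^m$. Then $[N_\eps:N_\eps\cap wN_\eps w^{-1}]=q^{\sum|\nu_j|}$. Counting walls shows that $\sum|\nu_j|$ is the number of occurrences of $\sigma_*$ in a reduced word for $w$. Hence $[I_JwI_J:I_J]$ is multiplicative when lengths add. In that case $I_JwI_Jw'I_J=I_Jww'I_J$, and so $T'_wT'_{w'}=T'_{ww'}$.

If $\sigma\ne\sigma_*$, then $T'_\sigma$ is the restriction of $T_\sigma$. This gives its quadratic relation and \eqref{eq:R2}.

Now let $\sigma=\sigma_*$. Rescaling the form moves $\frac12(\eps,\dots,\eps)$ to the origin, and a signed permutation puts the alcove back in standard position. So we may assume that $\eps=0$. Write $v,u,\bar u$ for $v_{r+1},u_{r+1},\bar u_{r+1}$. The elements $u(d)\hh(\beta v)$, with $d\in D_{-1}/D_0$ and $\beta\in\pp^{-1}/\oo$, represent $\sigma I_J\sigma^{-1}/(I_J\cap\sigma I_J\sigma^{-1})$. Hence
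\[
T_\sigma'^{\,2}=\frac{q_-}q\sum_{d,\beta}e\,u(d)\hh(\beta v)\,e.
\]
We compute the terms on $\tau^{\rm new}$. The term $d=1$, $\beta=0$ is the identity.

Let $d=1$ and $\beta\neq0$. By \eqref{eq:comm}, $e\hh(\beta v)e=e\hh(\beta v)(\beta\cdot d')e$ for every $d'\in D_1$. The average over $d'$ is $e\hh(\beta v)e_{D_{-1}}e=0$.

Let $d\ne1$. The rank one Bruhat decomposition gives $u(d)\in I_W\sigma\bar u(d')$ with $d'\in D_1$. The map $d\mapsto d'$ is a bijection between the non-trivial classes of $D_{-1}/D_0$ and of $D_1/D_2$. Indeed, both sets parametrize the $q_--1$ alcoves through the wall of $\sigma$ which lie outside the apartment. For $\beta=0$ the term is $e\sigma e$. For $\beta\ne0$ it is $e\sigma(\beta\cdot d')e$, by \eqref{eq:comm} and because $\sigma\hh(\beta v)\sigma^{-1}\in N_0$. For fixed $\beta\ne0$, the element $\beta\cdot d'$ runs over the non-trivial classes of $D_{-1}/D_0$, so these terms add up to $-e\sigma e$.

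Altogether,
\[
T_\sigma'^{\,2}=\frac{q_-}q\Big(1+\big((q_--1)-(q-1)\big)e\sigma e\Big)=q'_\sigma+(q'_\sigma-1)T'_\sigma.
\]

Finally, let $\sigma$ be any simple reflection and $P=I_W\cup I_W\sigma I_W$. Then $(1+q_\sigma)ee_Pe=1+T'_\sigma$ kills $\phi_1=(T'_\sigma-q'_\sigma)\phi$. The groups $P$ and $I_J$ lie in a common compact subgroup of $J$, so $e$ and $e_P$ are orthogonal projections for some inner product. Therefore $e_P\phi_1=0$. As $(T_\sigma+1)\varphi$ is fixed by $P$, this proves \eqref{eq:R1}.
\end{proof}

\begin{cor}\label{cor:jacquet}
For $\tau\in\mathcal C$, the $T'_w$ are invertible on $\tau^{I_J}$, and $\tau^{I_J}\to\bar\tau$ is bijective. In particular $\tau^{I_J}$ generates $\tau$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:support}, $\tau^{I_J}=\tau^{\rm new}$, whence the invertibility. The rest is Casselman's argument \cite{Cas}. For dominant $\mu$ and $\phi\in\tau^{I_J}$, we have $e_{I_J}\varpi^{-\mu}\phi=e_{I_J\cap\bar U_J}\varpi^{-\mu}\phi$. This vector has image $\varpi^{-\mu}\bar\phi$, and it vanishes for deep $\mu$ if $\bar\phi=0$. So the map is injective, and its image is stable under $R_J$. Every element of $\bar\tau$ lifts to a vector $\phi$ fixed by $M_W^0D_{-\eps}$. For deep $\mu$ the vector $\varpi^{-\mu}\phi$ is fixed by $I_J\cap B_J$, so $\varpi^{-\mu}\bar\phi$ is in the image.
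\end{proof}

In the same way $\pi^I\simeq\bar\pi$. For dominant $\lambda$ and $\mu$, these isomorphisms identify $x^\lambda$ with $q_w^{-1/2}T_w$ for $w=\varpi^\lambda$, and $y^\mu$ with $(q_w')^{-1/2}T'_w$ for $w=\varpi^{-\mu}$.

Let $\mathbf e=\sum T_w/\sum q_w$, with sums over $\WW_n$. Macdonald's formula \cite{Mac}, valid for arbitrary parameters, states that for $f\in R_V$
\begin{equation}\label{eq:mac}
\mathbf e f\mathbf e=\frac1{Q_n}\sum_{w\in\WW_n}w(cf)\,\mathbf e,\qquad
c(x)=\mathbf d(x)\prod_{i<j}\Big(1-\frac{tx_j}{x_i}\Big)\Big(1-\frac t{x_ix_j}\Big)\prod_i\Big(1-\frac a{x_i}\Big)\Big(1-\frac b{x_i}\Big),
\end{equation}
and that $Q_n=\sum_{w\in\WW_n}q_w^{-1}$. Define $\mathbf e'$ and $c'(y)$ from $\WW_m$ and the primed parameters. Applying the anti-involution $T'_w\mapsto T'_{w^{-1}}$ gives the same identity for $\mathbf e'$, $c'$, $Q'_m$ and $f\in R_J$.

\subsection{Spherical vectors}

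Put
\[
\mathsf P=\sum_{w\in\WW_m}q_w=[K_W:I_W],\qquad\mathsf P'=\sum_{w\in\WW_m}q'_w,\qquad\kappa=\frac{\mathsf P'}{\mathsf P}=q^{-\eps m}\frac{Q'_m}{Q_m}.
\]

\begin{lem}\label{lem:flat}
Let $\tau\in\mathcal C$, $\phi^\circ\in\tau^{K_J}$ and $\phi^\flat=e_{N_\eps}\phi^\circ\in\tau^{I_J}$. Then
\[
\bar\phi^\flat=q^{-\eps m}\bar\phi^\circ,\qquad\mathbf e'\phi^\flat=\phi^\flat,\qquad e_{K_W}\phi^\flat=\kappa\phi^\circ.
\]
Every vector of $\mathbf e'\tau^{I_J}$ is of the form $\phi^\flat$.
\end{lem}

\begin{proof}
The first identity follows from Lemma~\ref{lem:support}(1). That lemma also shows that $\bar\phi^\circ\ne0$ if $\phi^\circ\ne0$. So $p'=e_{I_J}$ is injective on the image of $p=e_{K_J}$. The decomposition $K_W=\bigsqcup I_WwI_W$ gives $p'pp'=\kappa\mathbf e'$, whence the last assertion. Since $K_J$ and $I_J$ lie in a common compact group, $p$ and $p'$ are orthogonal projections for some inner product. Thus $pp'p$ is semisimple with eigenvalues in $\{0,\kappa\}$, and it is injective on $\tau^{K_J}$. Hence $p\phi^\flat=\kappa\phi^\circ$. Applying $p'$ gives $\mathbf e'\phi^\flat=\phi^\flat$.
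\end{proof}

\section{Fourier--Jacobi functionals on Iwahori-fixed vectors}\label{sec:asymp}

In this section $\pi$ is generated by a vector $\varphi^\circ\in\pi^K$, and $\tau\in\mathcal C$. Thus $\MM$ is an $R^\WW$-module. By Corollary~\ref{cor:jacquet} there is an $R^\WW$-linear map $\EE:\bar\pi\otimes\bar\tau\to\MM$ with $\EE(\bar\varphi,\bar\phi)=[\varphi,\phi]$ for $\varphi\in\pi^I$ and $\phi\in\tau^{I_J}$.

\subsection{Generation}

We call $\varphi\in\pi$ \emph{good} if it is fixed by $I\cap\bar B$. We call $\phi\in\tau$ \emph{good} if it is fixed by $I_J\cap B_J$.

\begin{lem}\label{lem:good}
If $\varphi$ and $\phi$ are good, then $\EE(\bar\varphi,\bar\phi)=[\varphi,e_{Y^*(\oo)}\phi]$.
\end{lem}

\begin{proof}
The vectors $e_I\varphi=e_{I\cap U}\varphi$ and $e_{I_J}\phi=e_{I\cap\bar U_W}e_{Y^*(\oo)}\phi$ have images $\bar\varphi$ and $\bar\phi$. The group $I\cap U$ lies in $\ker\psi_H$ and maps into $I_J$. So $[e_I\varphi,e_{I_J}\phi]=[\varphi,e_{I_J}\phi]$. Finally $I\cap\bar U_W$ fixes $\varphi$.
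\end{proof}

\begin{prop}\label{prop:onto}
The map $\EE$ is surjective.
\end{prop}

\begin{proof}
Let $\mathcal L$ be a linear form on $\MM$ which vanishes on the image of $\EE$. Let $\tau'$ be the space of $\phi\in\tau$ such that $\mathcal L[\varpi^\lambda\pi^I,\phi]=0$ for all deep $\lambda$. It contains $\tau^{I_J}$ by Lemma~\ref{lem:good}, and it is stable under $T_W$. It contains $g\phi-\phi$ for all $\phi\in\tau$ and $g\in M_W^0\bar U_W$, because $g$ fixes $\varpi^\lambda\pi^I$ for deep $\lambda$.

We claim that $\tau'=\tau$. Since $J=\bigcup_{w\in\WW_m}\bar B_WNwI_W$, it is enough to treat $u\phi$ with $u\in N$ and $\phi\in w\tau^{I_J}$. Write $wI_Jw^{-1}\cap\bar U_J=\Gamma\Gamma^*$ with $\Gamma\subset\bar U_W$ and $\Gamma^*\subset Y^*$. By the invertibility in Corollary~\ref{cor:jacquet}, for each dominant $\mu$ there is $\phi_\mu\in w\tau^{I_J}$ with
\[
\phi=e_\Gamma e_{\Gamma^*}\varpi^{-\mu}\phi_\mu.
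\]
The vector $e_{\Gamma^*}\varpi^{-\mu}\phi_\mu$ is fixed by $wN_\eps w^{-1}$. So, modulo $\tau'$, the vector $u\phi$ is a combination of vectors $u'e_{\Gamma^*}\varpi^{-\mu}\phi_\mu$, with $u'$ in a finite subset of $N$ independent of $\mu$. For deep $\mu$ the $Y$-component of $u'$ fixes $\varpi^{-\mu}\phi_\mu$. Such a vector is then of the form
\[
d\int_{Y^*}f(\xi)\,\hh(\xi)\varpi^{-\mu}\phi_\mu\,d\xi,
\]
with $d\in D$ and $f\in C_c^\infty(Y^*)$ independent of $\mu$.

Average this vector over $M_W^0$. An $(\oo^\times)^m$-invariant function in $C_c^\infty(Y^*)$ is a combination of characteristic functions of lattices $\varpi^\nu Y^*(\oo)$. So we obtain a combination of vectors
\[
\varpi^\nu e_{Y^*(\oo)}\phi',\qquad\phi'=\varpi^{-\nu-\mu}e_{G_0}d\,\phi_\mu,
\]
with $\nu$ in a finite set independent of $\mu$. The vector $e_{G_0}d\,\phi_\mu$ is fixed by $M_W^0$ and by an open subgroup of $J$ independent of $\mu$. It is also fixed by $D_{-\eps}$, because $e_{G_0}de_{G_0}$ commutes with $e_{G_0D_{-\eps}}$ by Lemma~\ref{lem:gelfand}. Hence $\phi'$ is good for deep $\mu$. Then $e_{I\cap\bar U_W}e_{Y^*(\oo)}\phi'\in\tau^{I_J}$, so $e_{Y^*(\oo)}\phi'\in\tau'$. This proves the claim.

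The Iwasawa decomposition gives $G=\bigsqcup_{\nu\in\zz^r}H\varpi^\nu K$, where $\zz^r\subset\zz^n$ occupies the first $r$ coordinates. It remains to show that $\mathcal L[\varpi^\nu\varphi^\circ,\phi]=0$ for all $\phi$. By averaging we may assume that $H_\nu=H\cap\varpi^\nu K\varpi^{-\nu}$ acts on $\phi$ by $\psi_H$. For dominant $\lambda$ write $\varphi^\circ=e_{K\cap U}\varpi^\lambda\varphi_\lambda$ with $\varphi_\lambda\in\pi^I$. Since $\varpi^\nu(K\cap U)\varpi^{-\nu}\subset H_\nu$, we get $[\varpi^\nu\varphi^\circ,\phi]=[\varpi^{\nu+\lambda}\varphi_\lambda,\phi]$. By the claim, $\mathcal L$ kills this for deep $\lambda$.
\end{proof}

Let $f_J\in I_J(y)^{I_J}$ be the function supported on $B_JI_J$ with $f_J(1)=\rho^\circ$.

\begin{prop}\label{prop:faithful}
For every $y$, no non-zero element of $R_V^{\WW_n}$ annihilates $\MM(C_c^\infty(G/K),I_J(y))$.
\end{prop}

\begin{proof}
We show that the $[\varpi^\lambda\varphi^\circ,f_J]=\EE(\varpi^\lambda\bar\varphi^\circ,\bar f_J)$, for dominant $\lambda$, are linearly independent. This suffices, since the product of a non-zero element of $R_V$ with a deep monomial is a non-zero combination of dominant monomials.

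Here $\MM$ is the direct sum over $\nu\in\zz^r$ of the $(H_\nu,\psi_H)$-eigenspaces in $I_J(y)$. Write $\lambda=(\nu,\mu)\in\zz^r\times\zz^m$. The group $H_\nu$ is the product of $K_W$ and a subgroup of $\varpi^{-\mu}(K\cap U)\varpi^\mu$. So our vector is $e_{K_W}\varpi^{-\mu}f_J$ in the summand of index $\nu$.

The support of $\varpi^{-\mu}f_J$ is $B_J\Gamma\Gamma^*$, with $\Gamma=\varpi^{-\mu}(I\cap\bar U_W)\varpi^\mu$ and $\Gamma^*=\bigoplus_j\pp^{\mu_j}v_{r+j}^*$. If $\xi\in Y^*$, $k\in K_W$ and $\hh(\xi)k$ lies in this support, then $k\in(K\cap B_W)\Gamma$, so $k$ fixes $\varpi^{-\mu}f_J$. Therefore the restriction of $e_{K_W}\varpi^{-\mu}f_J$ to $Y^*$ is a non-zero multiple of $1_{\Gamma^*}\rho^\circ$. These functions are linearly independent as $\mu$ varies.
\end{proof}

\subsection{Relations}

Let $\II\subset R$ be the span of the following products $\mathfrak rf$, where $f\in R$ has the stated symmetry. It is an $R^\WW$-submodule.
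\begin{enumerate}
\item[(a)] For $1\le i<r$: $\mathfrak r=x_{i+1}$, with $f$ symmetric in $x_i,x_{i+1}$.
\item[(b)] If $r,m\ge1$: $\mathfrak r=x_{r+1}-sy_1$, with $f$ symmetric in $x_r,x_{r+1}$.
\item[(c)] For $1\le j<m$, write $(\sx,\sx',\sy,\sy')=(x_{r+j},x_{r+j+1},y_j,y_{j+1})$. Then $\mathfrak r$ is one of
\[
\sx'-t\sx,\qquad\sy'-t\sy,\qquad(1+t)\sx'\sy-s(\sx\sx'+\sy\sy'),
\]
with $f$ symmetric in $\sx,\sx'$ and in $\sy,\sy'$.
\item[(d)] If $m\ge1$, write $(\sx,\sy)=(x_n,y_m)$. Then $\mathfrak r$ is one of
\[
(\sy^{-1}-a')(1-b'\sy),\qquad(\sx^{-1}-b)(1-a'\sy),\qquad
(\sx^{-1}-a)\cdot\begin{cases}1-b\sx&\text{if }\eps=0,\\1-b'\sy&\text{if }\eps=1,\end{cases}
\]
with $f$ invariant under $\sx\mapsto\sx^{-1}$ and under $\sy\mapsto\sy^{-1}$.
\item[(e)] If $r\ge1$: $\mathfrak r=x_r^{-1}-(1-\eps)bt^m$, with $f$ invariant under $\WW_{m+1}\times\WW_m$ acting on $(x_r,\dots,x_n;y)$.
\end{enumerate}
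Let $\phi^\circ\in\tau^{K_J}$. For $f\in R$ we abbreviate $\EE(f)=\EE(f\cdot(\bar\varphi^\circ\otimes\bar\phi^\flat))$.

\begin{prop}\label{prop:relations}
We have $\EE(\II)=0$.
\end{prop}

\begin{proof}
A monomial satisfies a monic equation over $R^\WW$ whose constant term is a unit. So in each case we may multiply $f$ by a monomial $x^\lambda y^\mu$ which has the stated symmetry and is as deep as we like in the remaining directions.

In (a), (b) and (c), let $i,i+1$ be the indices of the two variables $x$ involved, and let $\Gamma=\mathrm{GL}_2(\oo)$ act on $v_i,v_{i+1}$. By the Satake isomorphism for $\mathrm{GL}_2$, the element $f\cdot(\bar\varphi^\circ\otimes\bar\phi^\flat)$ is a sum of tensors $\bar\varphi\otimes\bar\phi$. Here $\varphi$ is fixed by $\Gamma M^0$, and $\phi$ is fixed by $M_W^0D_{-\eps}$, and also by $\Gamma$ in case (c). After the above multiplication, all vectors to which we apply Lemma~\ref{lem:good} are good. In particular this holds for $\varpi_{i+1}\varphi$, which is fixed by the $\pp$-points of the negative root group of $\mathrm{GL}_2$. Put $L=Y^*(\oo)$. We pass from translations to variables by \eqref{eq:delta} and \eqref{eq:action}.

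\textbf{Case (a).} The vector $\varpi_{i+1}\varphi$ is fixed by the $\pp^{-1}$-points of the positive root group. This subgroup acts trivially on $\tau$, and $\psi_H$ is non-trivial on it. So $[\varpi_{i+1}\varphi,e_L\phi]=0$.

\textbf{Case (b).} We have $[\varpi_{r+1}\varphi,e_L\phi]=[\varphi,e_{L'}\varpi_{r+1}^{-1}\phi]$ with $L'=\varpi_{r+1}^{-1}L$. Since $\hh(\oo v_{r+1}^*)\subset\Gamma$ fixes $\varphi$, we may replace $L'$ by $L$. This is the relation.

\textbf{Case (c).} The pairing $[\cdot,e_L\cdot]$ is $\Gamma$-invariant. So $[\varpi_i\varphi,e_L\phi]=[\varpi_{i+1}\varphi,e_L\phi]$, which is the first relation.

Let $\phi_1=\sum g\phi$, summed over $g\in\Gamma\varpi_i^{-1}\Gamma/\Gamma$. Then $[\varphi,e_L\phi_1]=(q+1)[\varphi,e_L\varpi_i^{-1}\phi]$ and $\bar\phi_1=q\varpi_i^{-1}\bar\phi+\varpi_{i+1}^{-1}\bar\phi$. This gives the second relation.

Let $L''=(\varpi_i\varpi_{i+1})^{-1}L$. The group $\Gamma$ permutes transitively the $q+1$ lattices $L'$ strictly between $L''$ and $L$, and $\sum e_{L'}=qe_L+e_{L''}$. The third relation follows, in the form
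\[
(q+1)[\varpi_{i+1}\varphi,e_L\varpi_{i+1}\phi]=q[\varphi,e_L\phi]+[\varpi_i\varpi_{i+1}\varphi,e_L\varpi_i\varpi_{i+1}\phi].
\]

\textbf{Case (d).} The allowed $f$ are spanned over $R^\WW$ by monomials in the other variables. So we may take $\varphi=\varpi^\lambda\varphi^\circ$ and $\phi=\varpi^{-\mu}\phi^\flat$, with $\lambda_n=\mu_m=0$ and $\lambda,\mu$ otherwise deep. Apply Proposition~\ref{prop:hecke} to the space $Ev_n\oplus V_0\oplus Ev_n^*$ and the pairing $[\cdot,e_{L_1}\cdot]$, where $L_1=\bigoplus_{j<m}\oo v_{r+j}^*$. Let $T_\pm$ and $T'_\pm$ be the generators of the two rank one Hecke algebras. They commute with $\varpi^\lambda$ and $\varpi^{-\mu}$, so the vectors below are good.

We have $T_+\varphi=q_+\varphi$. We also have $T'_+\phi=q'_+\phi$ by Lemma~\ref{lem:flat}, since $T'_+$ and $T'_{\sigma_+}$ are sums over the same coset representatives. The operators $\sx=aT_+T_-$ and $\sy=a'T'_-T'_+$ induce $x_n$ and $y_m$ on the Jacquet modules. The quadratic relations give, up to non-zero scalars,
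\begin{align*}
(T_-+1)\varphi&\sim(\sx^{-1}-b)\varphi,&(T'_-+1)\phi&\sim(1-b'\sy)\phi,\\
(T_--q_-)\varphi&\sim(\sx^{-1}-a)\varphi,&(T'_--q'_-)\phi&\sim(1-a'\sy)\phi,\\
(T_+-q_+)T_-\varphi&\sim(\sx^{-1}-a)(1-b\sx)\varphi,&(T'_+-q'_+)T'_-\phi&\sim(\sy^{-1}-a')(1-b'\sy)\phi.
\end{align*}
The first two relations are \eqref{eq:R1} for $\sigma_+$ and for $\sigma_-$. The third is \eqref{eq:R2}, for $\sigma_+$ if $\eps=0$ and for $\sigma_-$ if $\eps=1$.

\textbf{Case (e).} As in (d), we may take $\phi=\phi^\flat$ and $\varphi=\varpi^\lambda\varphi^\circ$, with $\lambda_i=0$ for $i\ge r$ and $\lambda$ otherwise deep. Let $T_-$ now be the affine generator for $\mathrm U(Ev_r\oplus W\oplus Ev_r^*)$. The vector
\[
\varphi_1=(T_-+1)\varphi=\varpi_r^{-1}\varphi+\sum_{d\in D_{-1}/D_0}d\varphi
\]
is good, and $\bar\varphi_1=\varpi_r^{-1}\bar\varphi+q_-\bar\varphi$. The group $D_{-2}$ fixes $\varpi_r^{-1}\varphi$. By Lemma~\ref{lem:support}(2), $e_{D_{-2}}\phi=0$ and $e_{D_{-1}}\phi=\eps\phi$. So $[\varphi_1,\phi]=\eps q_-[\varphi,\phi]$. Since $\delta^{1/2}(\varpi_r)=at^m$ and $aq_-=-b$, this is the relation.
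\end{proof}

\section{Multiplicity one and the formula for Whittaker--Shintani functions}\label{sec:formula}

We write $\equiv$ for congruence modulo $\II$, and apply it coefficientwise to power series in a variable $z$. For $f\in R$ put $\Sigma(f)=\sum_{w\in\WW}w(Cf)$. The denominator of $C$ is a Weyl denominator, so $\Sigma$ is an $R^\WW$-linear map $R\to R^\WW$.

\subsection{The Weyl sum}

In cases (a) to (d), $C$ is the product of a function having the stated symmetry and a factor $C_0$. In (a), (b) and (c), this factor is respectively
\[
\frac{x_i}{x_i-x_{i+1}},\qquad\frac{x_r-sy_1}{x_r-x_{r+1}},\qquad\frac{(\sx-s\sy')(\sy-s\sx')}{(\sx-\sx')(\sy-\sy')}.
\]
In (d) it is
\[
\frac{(\sx\sy-s)(1-a'/\sy)}{(\sx-\sx^{-1})(\sy-\sy^{-1})}\cdot\begin{cases}1-b/\sx&\text{if }\eps=0,\\1-b'/\sy&\text{if }\eps=1.\end{cases}
\]
Let $\Sigma_0(f)$ be the sum of the $w(C_0f)$ over the symmetry group, which has order $2$ or $4$. Then $\Sigma_0(\mathfrak r)=0$ in each case. In (a) and (b) this is clear. In (c), $\Sigma_0$ sends $1,\sx',\sy',\sx'\sy$ to $1+t$, $t(\sx+\sx')$, $t(\sy+\sy')$, $s(\sx\sx'+\sy\sy')$. In (d), antisymmetrizing the numerator of $\mathfrak rC_0$ in one variable leaves an expression which is symmetric in the other, and $\Sigma_0(1)=1-a'b'\ne0$.

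In (c) and (d), $R$ is free over the invariants, with basis $1,\sx',\sy',\sx'\sy$ and $1,\sx^{-1},\sy,\sy/\sx$ respectively. The three relations can be solved for the last three basis vectors, because $a,a'>0>b,b'$. Therefore
\begin{equation}\label{eq:local}
f\equiv\Sigma_0(f)/\Sigma_0(1)\qquad(f\in R).
\end{equation}
In particular, substituting the relations (c) gives
\begin{align}
(1+t)(1-sz\sy)(1-z\sx')&\equiv(1-sz\sy)(1-sz\sy')+t(1-z\sx)(1-z\sx'),\label{eq:up}\\
(1+t)(1-z/\sx)(1-sz/\sy')&\equiv(1-sz/\sy)(1-sz/\sy')+t(1-z/\sx)(1-z/\sx'),\label{eq:down}
\end{align}
and substituting the relations (d) gives
\begin{equation}\label{eq:turn}
(1-sz\sy)(1-z/\sx)\equiv\alpha_1(z)(1-z\sx)(1-z/\sx)+\alpha_2(z)(1-sz\sy)(1-sz/\sy).
\end{equation}
Here $(\alpha_1,\alpha_2)=\big(\frac{b(tz-a)}{1-ab},\frac{1-bz}{1-ab}\big)$ if $\eps=0$, and $(\alpha_1,\alpha_2)=(0,1)$ if $\eps=1$. These congruences may be multiplied by any factor having the relevant symmetry.

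\begin{lem}\label{lem:sigma}
We have $\Sigma(1)=Q'_m$ and $\Sigma(\II)=0$.
\end{lem}

\begin{proof}
As in \cite[\S7.2]{Boi}, we bound exponents and then specialize. Let $\varrho=(n,\dots,1)$. The function $x^{-\varrho}\mathbf d(x)$ is anti-invariant. So a monomial of $x^\varrho\mathbf b$ contributes to $\sum_{w\in\WW_n}wC$ only if its exponents in $x$ have distinct non-zero absolute values. The exponent of $x_i$ lies in $[-m,m]$ if $i>r$, and in $[\eps-m,n-i+1]$ if $i\le r$. Hence the former have absolute values $1,\dots,m$ in some order, and the latter equal $n-i+1$. So the sum is independent of $x$ and of $r$.

Take $r=0$ and $x_i=y_i/s$. The factors $1-s/(x_iy_j)$ kill the terms involving an inversion, and the factors $1-sx_i/y_j$ with $i>j$ kill the remaining $w\ne1$. The term $w=1$ is $c'(y)$. Summing over $\WW_m$ gives $Q'_m$ by \eqref{eq:mac}.

We have seen that $\Sigma$ kills the relations (a) to (d). For (e) we may assume that $r=1$, since the factors of $C$ involving $x_1,\dots,x_{r-1}$ have the stated symmetry. The exponent of $x_1$ in $x_1^{-1}x^\varrho\mathbf b$ lies in $[\eps-m-1,m]$, and only $-m-1$ can contribute. This requires $\eps=0$. The factors involving $x_1$ then contribute $-bt^m$, and inverting $x_1$ changes the sign. Thus $\Sigma(x_1^{-1})=(1-\eps)bt^m\Sigma(1)$.
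\end{proof}

\subsection{Solution of the relations}

Let $S=\cc[x,y]$, and let $S^\circ$ be the subring of polynomials symmetric in $x$ and in $y$. Let $\II_S\subset\II$ be the span of the relations (b) and (c) with $f\in S$. It is a graded $S^\circ$-submodule of $S$. For $f\in S$, the congruence \eqref{eq:local} in case (c) holds modulo $\II_S$.

\begin{lem}\label{lem:typeA}
If $r\le1$, then $S=S^\circ+\II_S$.
\end{lem}

\begin{proof}
We work modulo $\II_S$ and use induction on $n+m$. The case $m=0$ is trivial. For $0\le k\le m$ put
\[
A_k=\prod_{j\le k}(1-szy_j)\prod_{j>k}(1-zx_{r+j}).
\]
By \eqref{eq:up}, $A_{k+1}-A_k\equiv t(A_k-A_{k-1})$ for $0<k<m$.

Let $r=1$. Then $A_1\equiv A_0$ by (b), so all the $A_k$ are congruent. Dividing $A_0\equiv A_m$ by $\prod_{i=1}^n(1-zx_i)$ shows that $x_1^k\in S^\circ+\II_S$ for all $k\ge0$. By induction, with $x_1$ as a parameter, $S=S^\circ[x_1]+\II_S$. This settles the case $r=1$.

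Let $r=0$. Then $A_m-A_0\equiv(1+t+\dots+t^{m-1})(A_1-A_0)$. Dividing by $A_0$ shows that $(x_1-sy_1)x_1^k\in S^\circ+\II_S$. By \eqref{eq:local}, $\II_S$ is stable under the exchange of $x$ and $y$. So also $(y_1-sx_1)y_1^k\in S^\circ+\II_S$.

Multiplication by $y_1-sx_1$ sends into $\II_S$ the relations for the variables $(x_1,\dots,x_m;y_2,\dots,y_m)$, with $y_1$ as a parameter. This is clear for (c). For (b) it follows from \eqref{eq:local}, because $(y_1-sx_1)(x_2-sy_2)$ times the numerator of $C_0$ is symmetric in $x_1,x_2$. By induction,
\[
(y_1-sx_1)S\subset(y_1-sx_1)S^\circ[y_1]+\II_S\subset S^\circ+\II_S.
\]
The same holds for $(x_1-sy_1)S$. As $s^2\ne1$, the ideal $(x_1,y_1)$ lies in $S^\circ+\II_S$. Finally, by induction, a polynomial in the remaining variables is congruent to a symmetric one, and the latter lies in $S^\circ+(x_1,y_1)$.
\end{proof}

\begin{prop}\label{prop:algebra}
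We have $R=R^\WW\oplus\II$, and $f\equiv\Sigma(f)/Q'_m$ for all $f\in R$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sigma}, $R^\WW\cap\II=0$, and it is enough to prove that $R=R^\WW+\II$.

\textbf{Case $r=0$.} The \emph{degree} of a monomial is the sum of the absolute values of its exponents. Its \emph{defect} is the same sum over the negative exponents only. We claim that every monomial of degree at most $d$ is congruent to an element of $S$ of degree at most $d$.

First consider monomials in $\sx=x_n$ and $\sy=y_m$. In case (d) the numerator of $C_0$ has degree $2$, so $\Sigma_0$ does not raise degrees. Put $\chi_{k,l}=(\sx+\sx^{-1})^k(\sy+\sy^{-1})^l$. For $k,l\ge0$, modulo lower degree, $\Sigma_0(\sx^k\sy^l)$ is $\chi_{k,l}$ or $(1-a'b')\chi_{k,l}$, plus a multiple of $\chi_{k-1,1}$ when $\eps=1$ and $l=0<k$. So $\Sigma_0$ maps the polynomials of degree at most $d$ onto the invariants of degree at most $d$. The claim for these monomials follows from \eqref{eq:local}.

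In general we use induction on the defect. Let $\sigma_i$ exchange $x_i$ and $x_{i+1}$, and put
\[
T_i^xf=q\,\sigma_if+(q-1)\frac{f-\sigma_if}{1-x_{i+1}/x_i}.
\]
Define $T_i^y$ similarly. These operators raise neither degree nor defect. We have $T_i^xf\equiv T_i^yf$ for all $f$. Indeed $T_i^x1=q$ and $T_i^xx_{i+1}=x_i$, so the relations (c) give this on the basis $1,\sx',\sy',\sx'\sy'$.

If $\lambda_i<\lambda_{i+1}$, then
\[
qx^\lambda=T_i^xx^{\sigma_i\lambda}-(q-1)\sum_{k=1}^{\lambda_{i+1}-\lambda_i}x^\lambda(x_i/x_{i+1})^k.
\]
Multiply by $y^\mu$ and replace $T_i^x$ by $T_i^y$. Repeating this step, we express $x^\lambda y^\mu$ modulo $\II$ through monomials with $\lambda_1\ge\dots\ge\lambda_n$, without raising the degree or the defect in $x$ or in $y$. Suppose that $x^\lambda$ had positive defect. Then each resulting monomial either has smaller defect or has $\lambda_n<0$. In the second case the previous paragraph lowers its defect. If instead $y^\mu$ has positive defect, we exchange the roles of $x$ and $y$. This proves the claim.

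Let $R_{\le d}$ be the span of the monomials of degree at most $d$. By the claim and Lemma~\ref{lem:typeA}, its image in $R/\II$ has dimension at most $\dim(S^\circ\cap R_{\le d})$. This number equals $\dim(R^\WW\cap R_{\le d})$, since both count pairs of partitions. As $R^\WW$ injects into $R/\II$, we get $R=R^\WW+\II$.

\textbf{Case $r\ge1$.} By induction on $r$, with $x_1$ as a parameter, $R=R^\WW[x_1]+\II$. Put $\Pi=\prod_{i=1}^n(1-zx_i)(1-z/x_i)$. It suffices to prove that
\begin{equation}\label{eq:gen}
\frac{\Pi}{1-zx_1}\equiv\Theta(z)\qquad\text{for some }\Theta\in R_J^{\WW_m}[[z]],
\end{equation}
because dividing by $\Pi$ then shows that every $x_1^k$ with $k\ge0$ lies in $R^\WW+\II$.

Let $r=1$. For $0\le k\le m$ put
\[
A_k^*=A_m\,(1-z/x_1)\prod_{j\le k}(1-z/x_{1+j})\prod_{j>k}(1-sz/y_j).
\]
As in Lemma~\ref{lem:typeA}, the products $A_k\prod_i(1-z/x_i)$ are all congruent. For $k=0$ and $k=m$ they are $\Pi/(1-zx_1)$ and $A_m^*$. If $m\ge1$, then \eqref{eq:turn} gives $\alpha_2A_{m-1}^*\equiv(1-\alpha_1)A_m^*$. By \eqref{eq:down}, $A_{k-1}^*\equiv(1+t)A_k^*-tA_{k+1}^*$ for $0<k<m$. Since $\alpha_2(0)=1-\alpha_1(0)\ne0$, we get $A_0^*\equiv\gamma A_m^*$ with $\gamma\in1+z\cc[[z]]$. By (e), we may replace $x_1^{-1}$ by a constant in $A_0^*$. This proves \eqref{eq:gen}.

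Let $r\ge2$, and let $\Pi'$ be the analogue of $\Pi$ for $x_2,\dots,x_n$. Using (a), then induction, then (a) again, we find
\[
\frac\Pi{1-zx_1}\equiv\frac\Pi{(1-zx_1)(1-zx_2)}=(1-z/x_1)\frac{\Pi'}{1-zx_2}\equiv(1-z/x_1)\Theta\equiv\Theta.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:one} and~\ref{thm:formula}}\label{subsec:proofs}

Let $\pi$ and $\tau\in\mathcal C$ be generated by spherical vectors $\varphi^\circ$ and $\phi^\circ$. Then $\bar\pi=R_V\bar\varphi^\circ$ because $G=BK$, and $\bar\tau=R_J\bar\phi^\flat$ by Lemmas~\ref{lem:support} and~\ref{lem:flat}. So $\MM=\EE(R)$ by Proposition~\ref{prop:onto}. By Lemma~\ref{lem:flat}, $\EE(1)=\kappa[\varphi^\circ,\phi^\circ]$. Propositions~\ref{prop:relations} and~\ref{prop:algebra} now give
\begin{equation}\label{eq:main}
\EE(f)=\frac{\kappa}{Q'_m}\,\Sigma(f)\cdot[\varphi^\circ,\phi^\circ]\quad(f\in R),\qquad\MM=R^\WW\cdot[\varphi^\circ,\phi^\circ].
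\end{equation}
By \S\ref{subsec:functionals}, the map $\mathcal W\mapsto\mathcal W(1,1)$ is therefore injective on $\mathrm{WS}_{x,y}$.

For surjectivity take $\pi=C_c^\infty(G/K)$. Let $\tau\subset\prod_yI_J(y)$ be generated by the family $\phi^\circ$ of spherical vectors with value $\rho^\circ$ at $1$. The eigenvalues of $\mathcal H(J,K_J)$ on $I_J(y)^{K_J}$ are Laurent polynomials in $y$. They are $\WW_m$-invariant, since $I_J(y)\simeq I_J(wy)$ in general position. So both Hecke algebras act on $\varphi^\circ\otimes\phi^\circ$ through $R^\WW$.

For $y$ in general position, $I_J(y)$ is a quotient of $\tau$. By Proposition~\ref{prop:faithful}, the annihilator of $\MM$ in $R^\WW$ is zero. Hence $\MM$ is free of rank one, with basis $[\varphi^\circ,\phi^\circ]$. Evaluation at any $(x,y)$ is a linear form on $\MM\simeq R^\WW$, and it yields $\mathcal W\in\mathrm{WS}_{x,y}$ with $\mathcal W(1,1)=1$. This proves Theorem~\ref{thm:one}.

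Let $\lambda$ and $\mu$ be dominant. Then $e_{N_\eps}\varpi^{-\mu}\phi^\circ=e_{Y^*(\oo)}\phi$, where $\phi=e_{D_{-\eps}}e_{Y(\pp^{-\eps})}\varpi^{-\mu}\phi^\circ$. The vectors $\phi$ and $\varpi^\lambda\varphi^\circ$ are good. The average over $Y(\pp^{-\eps})$ affects only the coordinates with $\mu_j=0$. So Lemma~\ref{lem:support}(1) gives
\[
\bar\phi=q^{-\eps z(\mu)}\varpi^{-\mu}\bar\phi^\circ=q^{\eps(m-z(\mu))}\varpi^{-\mu}\bar\phi^\flat.
\]
By Lemma~\ref{lem:good},
\[
[\varpi^\lambda\varphi^\circ,e_{N_\eps}\varpi^{-\mu}\phi^\circ]=q^{\eps(m-z(\mu))}\,\delta^{1/2}(\varpi^\lambda)\,\delta_J^{1/2}(\varpi^\mu)\,\EE(x^\lambda y^\mu).
\]
Theorem~\ref{thm:formula} follows from \eqref{eq:main} and the equality $q^{\eps m}\kappa/Q'_m=1/Q_m$.\qed

\section{Tempered periods}\label{sec:II}

We prove Theorem~\ref{thm:II}. We use the following result of \cite{BLX}, recalled in \cite[\S6.2]{Boi} for any local field of characteristic zero. Integration over $H$ against $\psi_H^{-1}$ and a matrix coefficient of $\omega$ extends continuously from $C_c^\infty(G\times G_W)$ to the space of tempered functions.

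This has three consequences. The sesquilinear form underlying $\mathcal P_H$ factors through $\MM$ in each variable. By truncation, $\mathcal P_H$ is the ordinary integral whenever the latter converges absolutely. Finally, $\mathcal P_H(\Phi^\circ)$ is continuous in $(x,y)$, so we may assume that $(x,y)$ is in general position.

Realize $\pi=I(x)$ as the normalized induction of $x$ from $\bar B$, and realize $\tau$ as $I_J(y^{-1})$. Let $f_V\in\pi^I$ be supported on $\bar BI$, and let $f_J\in\tau^{I_J}$ be supported on $B_JI_J$. We scale $f_V$, $f_J$, $\varphi^\circ$ and $\phi^\circ$ to have norm one, and compute $\mathcal P_H(f_V\otimes f_J)$ in two ways.

\subsection{The open orbit}

This step follows the idea of Sakellaridis and Venkatesh \cite[\S6]{SV}. Let $\gamma=\hh(v_{r+1}^*+\dots+v_n^*)$. We have $U\subset H$ and $H\cap\bar B=\bar B_W$. It follows that the $H$-orbit of $(1,\gamma)$ in $\bar B\backslash G\times B_J\backslash J$ is open, has full measure, and has stabilizer $G_0$. Hence there is a constant $c_0>0$ such that the inner product on $\pi\otimes\tau$ is
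\[
(\Phi,\Phi')=c_0\int_H\big(\Phi(h,\gamma h),\Phi'(h,\gamma h)\big)_\rho\,dh.
\]
Put $\mathcal F(h)=f_V(h)f_J(\gamma h)$. The first factor is supported on $\bar B_W(H\cap I)$. By the Iwahori factorization of $I_J$, the support of $\mathcal F$ is $\bigsqcup_{\nu\in\zz_{\ge0}^m}\varpi^\nu(H\cap I)$, on which $\psi_H$ is trivial. By \eqref{eq:delta}, its value on the coset of index $\nu$ is $\prod_j(sx_{r+j}/y_j)^{\nu_j}\mathcal F(1)$.

So $\mathcal F$ is integrable, and Fubini's theorem gives $\mathcal P_H(f_V\otimes f_J)=c_0\|\int_H\mathcal F\|^2$. Since $c_0\int_H\|\mathcal F\|^2=1$ and $H\cap I$ has volume $1/\mathsf P$, we obtain
\begin{equation}\label{eq:first}
\mathcal P_H(f_V\otimes f_J)=\frac1{\mathsf P}\prod_{j=1}^m\frac{1-t}{|1-sx_{r+j}/y_j|^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:II}}

The Iwahori factorizations show that $f_V$ and $f_J$ are eigenvectors for $R_V$ and $R_J$, with eigenvalues $x$ and $y$. In general position all eigenspaces in $\pi^I$ and $\tau^{I_J}$ are lines. Let $\varphi_1\in\cc f_V$ and $\phi_1\in\cc f_J$ be the corresponding components of $\varphi^\circ$ and $\phi^\flat$. They are obtained by applying Laurent polynomials which equal $1$ at $x$, respectively $y$, and vanish on the rest of the Weyl orbit. By Lemma~\ref{lem:flat}, $\|\phi^\flat\|^2=\kappa$. So \eqref{eq:main} and \eqref{eq:mac} give
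\[
[\varphi_1,\phi_1]=\frac{\kappa\,C(x,y)}{Q'_m}[\varphi^\circ,\phi^\circ],\qquad(\varphi_1,\varphi^\circ)=\frac{c(x)}{Q_n},\qquad(\phi_1,\phi^\flat)=\frac{\kappa\,c'(y)}{Q'_m}.
\]
The set $K\cap\bar BI$ has relative volume $1/Q_n$ in $K$, so $|(f_V,\varphi^\circ)|^2=1/Q_n$. For $1\ne w\in\WW_m$, the functions $wf_J$ and $f_J$ have disjoint supports. Thus $(\mathbf e'f_J,f_J)=1/\mathsf P'$. By Lemma~\ref{lem:flat}, $\mathbf e'$ is the orthogonal projection onto $\cc\phi^\flat$, so $|(f_J,\phi^\flat)|^2=\kappa/\mathsf P'=1/\mathsf P$. These equalities determine the ratios $f_V/\varphi_1$ and $f_J/\phi_1$ in absolute value, and we get
\begin{equation}\label{eq:second}
\mathcal P_H(f_V\otimes f_J)=\frac{Q_n}{\mathsf P}\left|\frac{C(x,y)}{c(x)c'(y)}\right|^2\mathcal P_H(\varphi^\circ\otimes\phi^\circ).
\end{equation}
Comparing \eqref{eq:first} and \eqref{eq:second} yields
\[
\mathcal P_H(\varphi^\circ\otimes\phi^\circ)=\frac{(1-t)^m}{Q_n}\left|\frac{c(x)\,c'(y)}{C(x,y)\prod_j(1-sx_{r+j}/y_j)}\right|^2.
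\]
Substituting the definitions of $c$, $c'$ and $C$ gives Theorem~\ref{thm:II}.\qed

\begin{thebibliography}{KMS}
\bibitem[Ber]{Ber} J.~Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P.~Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[Boi]{Boi} P.~Boisseau, \emph{Whittaker--Shintani functions for Fourier--Jacobi models on unitary groups}, arXiv:2410.01991.
\bibitem[BLX]{BLX} P.~Boisseau, W.~Lu and H.~Xue, \emph{The global Gan--Gross--Prasad conjecture for Fourier--Jacobi periods on unitary groups I, II, III}, arXiv:2404.07342, 2601.01727, 2601.01738.
\bibitem[BBF]{BBF} B.~Brubaker, D.~Bump and S.~Friedberg, \emph{Matrix coefficients and Iwahori--Hecke algebra modules}, arXiv:1507.07572.
\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).
\bibitem[Cas]{Cas} W.~Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).
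\bibitem[CS]{CS} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).
\bibitem[ChS]{ChS} K.~Y.~Chan and G.~Savin, \emph{Iwahori component of Bessel model spaces}, arXiv:1806.04125.
\bibitem[Chi]{Chi} Z.~Chi, \emph{Spherical representations of unitary groups at ramified places and the arithmetic inner product formula}, arXiv:2602.02492.
\bibitem[GGP]{GGP} W.~T.~Gan, B.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
\bibitem[GI]{GI} W.~T.~Gan and A.~Ichino, \emph{The Gross--Prasad conjecture and local theta correspondence}, arXiv:1409.6824.
\bibitem[GKT]{GKT} W.~T.~Gan, S.~Kudla and S.~Takeda, \emph{The local theta correspondence}, book manuscript.
\bibitem[GS]{GS} W.~T.~Gan and G.~Savin, \emph{Representations of metaplectic groups II: Hecke algebra correspondences}, Represent. Theory 16 (2012).
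\bibitem[KMS]{KMS} S.~Kato, A.~Murase and T.~Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. 55 (2003).
\bibitem[LL]{LL} C.~Li and Y.~Liu, \emph{Chow groups and $L$-derivatives of automorphic motives for unitary groups, II}, arXiv:2101.09485.
\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, 1971; \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.
\bibitem[MS]{MS} A.~Murase and T.~Sugano, \emph{Fourier--Jacobi expansion of Eisenstein series on unitary groups of degree three}, J. Math. Sci. Univ. Tokyo 9 (2002).
\bibitem[SV]{SV} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem[She]{Shen} X.~Shen, \emph{The Whittaker--Shintani functions for symplectic groups}, arXiv:1211.3661.
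\bibitem[TW]{TW} S.~Takeda and A.~Wood, \emph{Hecke algebra correspondences for the metaplectic group}, arXiv:1506.05445.
\bibitem[Tit]{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1 (1979).
\bibitem[Xue]{Xue} H.~Xue, \emph{Fourier--Jacobi periods and the central value of Rankin--Selberg $L$-functions}, Israel J. Math. 212 (2016).
\end{thebibliography}

\end{document}
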